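\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{re}[thm]{Result}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\BH}{BH}

\begin{document}
\title{Butson Hadamard Matrices Invariant under\\ Arbitrary Finite $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite group $G$, a $\BH(G,h)$ matrix is a $G$-invariant complex Hadamard
matrix of order $|G|$ with $h$th roots of unity as entries.
Let $G$ be any group of prime power order $p^n$, abelian or not, and let $G'$ be its
commutator subgroup. Let $b=\nu_p(h)$ be the $p$-adic valuation of $h$, and suppose that
\begin{itemize}
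\item[(i)] $b\ge 2$, or
\item[(ii)] $b=1$, $p$ is odd, and $n$ is even.
\end{itemize}
We prove that a $\BH(G,h)$ matrix exists if and only if
$\exp(G/G')\le p^{\,b+\lfloor n/2\rfloor}$.
It follows that every finite solvable group $G$ admits a $\BH(G,h)$ matrix as soon as
$\nu_p(h)\ge\max\{2,\lceil\nu_p(\exp(G))/2\rceil\}$ for all primes $p$ dividing $|G|$.
\end{abstract}

\section{Introduction}
Let $G$ be a finite group, written multiplicatively, and let $h$ be a positive integer.
A {\boldmath$\BH(G,h)$} \textbf{matrix} is a matrix $H=(H_{g,k})_{g,k\in G}$ of complex
$h$th roots of unity with $HH^*=|G|I$ and $H_{gl,kl}=H_{g,k}$ for all $g,k,l\in G$.
Writing $H_{g,k}=a_{gk^{-1}}$ and $D=\sum_g a_gg\in\C[G]$, we can express the
orthogonality of the rows as
\begin{equation}\label{ring}
DD^*=|G|,\qquad\text{where } D^*=\sum_{g\in G}\overline{a_g}\,g^{-1}.
\end{equation}
These group invariant Butson Hadamard matrices include Hadamard difference sets,
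generalized bent functions, and perfect polyphase arrays. The basic problem is to decide
for which pairs $(G,h)$ they exist. Note that existence for $h$ implies existence for all
multiples of $h$.

\medskip

We write $\exp(G)$ for the exponent of $G$, $G'$ for its commutator subgroup, and $\nu_p$ for
the $p$-adic valuation. Do Duc and Schmidt \cite{ds} obtained the following from
bilinear forms and field descent.

\begin{re}\label{dsres}
Let $G$ be abelian. Suppose that $\nu_p(h)\ge\lceil\nu_p(\exp(G))/2\rceil$ for all primes $p$
dividing $|G|$, and that $4$ divides $h$ if $\nu_2(|G|)$ is odd and $\Z_2$ is a direct factor of $G$.
Then a $\BH(G,h)$ matrix exists. For cyclic groups of prime power order, the converse holds.
\end{re}

Further constructions are given in \cite{duc,os,swx}. For recent progress on cyclic groups, see
\cite{lsz,oai}. If $G$ is an abelian $p$-group and $h=p$, the problem is one about relative
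difference sets and was studied in \cite{dav,dj,ms}. For $h=2$, Kraemer \cite{kra} showed
that Turyn's exponent bound \cite{tur} is sufficient in abelian $2$-groups.

Much less is known for nonabelian groups. Do Duc \cite{duc} constructed one family
of $\BH(G,h)$ matrices in which $G$ need not be abelian. For $h=2$, Davis and Smith \cite{dsm}
and Davis and Iiams \cite{di} found nonabelian $2$-groups that contain Hadamard difference sets
although they violate the abelian exponent bound. Applebaum et al.\ \cite{app} settled the
groups of order $256$ and asked whether large cyclic and dihedral quotients
are the only obstructions in $2$-groups of square order.

\medskip

In this paper, we solve the existence problem for \textit{all} groups of order $p^n$ and all
$h$ such that
\begin{equation}\label{range}
\nu_p(h)\ge 2,\qquad\text{or}\qquad \nu_p(h)=1,\ p\text{ is odd, and $n$ is even.}
\end{equation}
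Theorem \ref{main} states that, in this range, a $\BH(G,h)$ matrix exists if and only if
\begin{equation}\label{bound}
\exp(G/G')\le p^{\,\nu_p(h)+\lfloor n/2\rfloor}.
\end{equation}
Thus large cyclic quotients are the only obstruction, and nothing else about the
structure of $G$ matters. For cyclic $G$, condition (\ref{bound}) is that of Result \ref{dsres}.
Passing to Sylow subgroups, we also obtain Butson Hadamard matrices invariant under every finite
solvable group (Corollary \ref{solv}). The cases outside (\ref{range}), which include $h=2$,
are not settled here; see Remark \ref{left}.

\medskip

The main work lies in the sufficiency of (\ref{bound}). We repeatedly split the group algebra
by central idempotents and give each summand its own part of the group as support.
This idea goes back to Dillon \cite{dil} and underlies the building sets of
Davis and Jedwab \cite{dj} and the signature sets of \cite{app}. Two further tools make it work
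in every $p$-group. First, when the splitting stops at noncentral idempotents, these yield
matrix units, and a matrix version of Golay's recursion for complementary sequences \cite{gol}
then fills supports of a very flexible shape. Second, a theorem of Lucchini shows that
a $p$-group with an element of large order has a large quotient that is cyclic or close to dihedral.
The supports can be packed in this quotient.
The necessity of (\ref{bound}) follows by adapting the field descent argument of \cite{ds}.

\section{Large Cyclic Subgroups}
Let $p$ be a prime and let $\Gamma$ be a finite $p$-group.
We call a group isomorphic to $\Z_p\times\Z_p$ a \textbf{plane}.
On a normal plane, $\Gamma$ induces a group of order at most $p$. Hence all $p$th powers
centralize the plane, and each $g\in\Gamma$, viewed as a linear map on it, satisfies $(g-1)^2=0$.

A group is \textbf{exceptional} if it is a dihedral, generalized quaternion, or semidihedral
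$2$-group of order at least $8$. Such a group has a center of order $2$. It has a cyclic subgroup
$\gen t$ of index $2$, and every $w\notin\gen t$ has order at most $4$, inverts $t^2$, and satisfies
$\gen{[t,w]}=\gen{t^2}$.

\begin{re}[Lucchini; see {\cite[Thm.\ 2.20]{isa}}]\label{luc}
Let $X$ be a cyclic proper subgroup of a finite group $\Gamma$, and let $K$ be the largest
subgroup of $X$ that is normal in $\Gamma$. Then $|X:K|<|\Gamma:X|$.
\end{re}

\begin{re}[{\cite[Lem.\ 1.4]{ber}}]\label{roq}
Let $\Lambda$ be a normal subgroup of a finite $p$-group $\Gamma$. If $\Lambda$ is neither
cyclic nor exceptional, then it contains a plane that is normal in $\Gamma$.
\end{re}

A normal plane $V\le\Lambda$ can always be replaced by one that contains a given central
subgroup $W$ of $\Gamma$ of order $p$ in $\Lambda$. Indeed, if $W\not\le V$, take the product of $W$ with
a central subgroup of $\Gamma$ of order $p$ in $V$.

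A \textbf{plane series} of $\Gamma$ is a chain $1=N_0<\cdots<N_k$ of normal subgroups
whose factors are planes. Note that $\exp(N_k)\le p^k$.

\begin{lem}\label{power}
Let $N_0<\cdots<N_k$ be a plane series, $y\in N_k$, and $g\in\Gamma$. If $p$ is odd or $g$
centralizes $N_k/N_{k-1}$, then $(gy)^{p^k}=g^{p^k}$. In particular, this holds if $g$ is a $p$th power.
\end{lem}

\begin{proof}
We have $(gy)^p=g^p\,y^{g^{p-1}}\cdots y^gy$. On $N_k/N_{k-1}$, the map
$1+g+\cdots+g^{p-1}=(g-1)^{p-1}$ is zero under either hypothesis.
So $(gy)^p\in g^pN_{k-1}$. As $g^p$ centralizes all factors of the series, we can use induction on $k$.
\end{proof}

\begin{lem}\label{series}
Suppose that $\exp(\Gamma)=p^a$ and $|\Gamma|=p^{a+r}$ with $a>r$. Let $X=\gen x$ have order $p^a$.
Then there is a plane series $N_0<\cdots<N_k=N$ with $|X\cap N_i|=p^i$ for all $i$ such that
\begin{itemize}
\item[\rm(A)] $k=r$ and $\Gamma=XN$, or
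\item[\rm(B)] $p=2$, $k=r-1$, the group $\Gamma/N$ is exceptional and has no normal plane, and $|\Gamma:XN|=2$.
\end{itemize}
The subgroup $X_1$ of order $p$ of $X$ is central, and any normal plane containing $X_1$ can be
used as $N_1$.
\end{lem}

\begin{proof}
Suppose that $N_i$ has been found, and use bars for images in $\Gamma/N_i$.
Then $\bar X$ has order $p^{a-i}$ and index $p^{r-i}$. If $i=r$, we are in case (A).
So let $i<r$. Then $a-i\ge2$, and the subgroup of order $p$ of $\bar X$ is central by Result \ref{luc}.
If $\bar\Gamma$ has a normal plane, we choose one containing this subgroup and let $N_{i+1}$ be its preimage.

Otherwise $\bar\Gamma$ is cyclic or exceptional by Result \ref{roq}. Let $\gen{\bar t}$ be
$\bar\Gamma$ in the first case and a cyclic subgroup of index $2$ in the second.
Then $\bar x^p\in\gen{\bar t}$. If $\bar t$ had larger order than $\bar x$, we would have
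$x^p\in t^{p^2m}N_i$ for some integer $m$. As $a-2\ge i$, Lemma \ref{power} would give
$x^{p^{a-1}}=t^{p^am}=1$, which is false. Hence $\bar\Gamma$ is exceptional and $\bar X$ has
index $2$, and we are in case (B).
\end{proof}

We keep the notation of Lemma \ref{series} for the rest of this section. By Lemma \ref{power},
\begin{equation}\label{pow}
g^{p^k}=x^{ep^k}\qquad\text{if $g\in x^eN$ and $p$ divides $e$.}
\end{equation}
If, in addition, $x^e\notin N$, then $g$ and $x^e$ have the same order.

\begin{lem}\label{omega}
Suppose that $a\ge r+2$.
\begin{itemize}
\item[\rm(a)] In case {\rm(A)}, we have $g^{p^j}=x^{ep^j}$ for all $g\in x^eN$ and $j>r$.
For $r\le j\le a$, the set $\Omega_j(\Gamma)=\{g\in\Gamma:g^{p^j}=1\}$ is the normal subgroup
$\gen{x^{p^{a-j}}}N$, of order $p^{j+r}$.
\item[\rm(b)] In case {\rm(B)}, every $w\notin XN$ inverts $x^{2^r}$. The commutators $[x,w]$ and $[x^2,w]$
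have orders $2^{a-1}$ and $2^{a-2}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The first claim is (\ref{pow}) applied to $g^p\in x^{ep}N$. It gives the second claim for $j>r$.
For $j=r$, use (\ref{pow}) if $p$ divides $e$, and $g^{p^{r+1}}=x^{ep^{r+1}}\ne1$ otherwise.

(b) Here $xN$ has order $2^{a-r+1}\ge8$. We have $(x^2)^w\in x^{-2}N$, $[x^2,w]\in x^{-4}N$, and
$[x,w]\in x^{2m}N$ with $m$ odd. Now apply (\ref{pow}) with $k=r-1$.
\end{proof}

\begin{lem}\label{cut}
If $k\ge1$ and $N_1$ is central, then $\Gamma$ has a subgroup $H\ge N$ of index $p$ with $\exp(H)<p^a$.
\end{lem}

\begin{proof}
By (\ref{pow}), the exponent of $\gen{x^p}N$ is less than $p^a$. This settles case (A).
In case (B) with $a\ge r+2$, take $H=\gen{x^2,w}N$ with $w\notin XN$. The elements of $H$ outside $\gen{x^2}N$ have
order at most $4\cdot2^k=2^{r+1}<2^a$.

We show that case (B) with $a=r+1$ does not occur. Here $a=k+2$, and $\Gamma/N$ is the quaternion group
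of order $8$. The centralizer of $N_k/N_{k-1}$ has index at most $2$, so it contains an
element $g$ such that $gN$ has order $4$. Choose $w$ with $g^w\in g^{-1}N$.
By Lemma \ref{power}, $w$ inverts $g^{2^k}$. On the other hand, $g^2N=w^2N=x^2N$.
So Lemma \ref{power}, applied in $\Gamma/N_1$, gives $g^{2^k}\in w^{2^k}N_1$.
As $N_1$ is central, $w$ commutes with $g^{2^k}$. Thus $g^{2^{k+1}}=1$.
But $g^{2^{k+1}}=x^{2^{k+1}}\ne1$ by (\ref{pow}).
\end{proof}

\section{The Construction}
Fix a power $q=p^b>2$ of $p$. Let $E$ be the group of complex $q$th roots of unity and $E_1$
its subgroup of order $p$, and write $\zeta_t=\exp(2\pi i/t)$.

An \textbf{extension} is a finite $p$-group $\Gamma$ that contains $E$ as a central subgroup.
We calculate in the quotient $\mathcal A(\Gamma)$ of $\C[\Gamma]$ in which each group element of $E$
is identified with the corresponding scalar. The involution $*$ passes to $\mathcal A(\Gamma)$.
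A subset of $\Gamma$ also stands for the sum of its elements.
A union $S$ of cosets of $E$ is \textbf{flat} if there is a sum $D$ of representatives of these cosets, one from each,
with
$$
DD^*=|S|/q\qquad\text{in }\mathcal A(\Gamma).
$$
Translates of flat sets are flat, and flatness is unaffected by passing to a subgroup that contains $S$ and $E$.
By (\ref{ring}), a $p$-group $G$ admits a $\BH(G,q)$ matrix if and only if the whole extension $G\times E$ is flat.

Let $V$ be a normal plane of $\Gamma$ containing $E_1$, and let $K_0,\ldots,K_{p-1}$ be its subgroups of order $p$ other than $E_1$.
Since $V=E_1=0$ in $\mathcal A(\Gamma)$, the elements $e_j=K_j/p$ are self-adjoint, mutually orthogonal idempotents with sum $1$.
If $V$ is central, so are the $e_j$. Then each $\Gamma/K_j$ is an extension, and
$\mathcal A(\Gamma)e_j\cong\mathcal A(\Gamma/K_j)$. If $V$ is not central, then its centralizer $C$ has index $p$, and
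$\Gamma/C$ permutes the $e_j$ regularly. The next two lemmas deal with these two cases.

\begin{lem}\label{split}
Suppose that $V$ is central. Let $S_0,\ldots,S_{p-1}$ be disjoint unions of cosets of $VE$, all of the same size.
If $S_j/K_j$ is flat in $\Gamma/K_j$ for every $j$, then $S=\bigcup_j S_j$ is flat.
\end{lem}

\begin{proof}
Put $m=|S_j|/(pq)$. By assumption, there are sums $D_j$ of representatives of the cosets of $VE$ in $S_j$ with
$D_jD_j^*e_j=me_j$. Then $D=\sum_jK_jD_j$ represents each coset of $E$ in $S$ once, and
$DD^*=p^2m\sum_je_j=|S|/q$.
\end{proof}

\begin{lem}\label{golay}
Suppose that $V$ is not central, and let $C$ be its centralizer. Let $L\ge VE$ be a normal subgroup of $\Gamma$.
Let $Y_1,\ldots,Y_l$, $l\ge1$, be subsets of size $p$ such that $S=Y_1\cdots Y_lL$ has $p^l|L|$ elements.
Then $S$ is flat in each of the following cases.
\begin{itemize}
\item[\rm(a)] $L\le C$, $l\ge2$, the sets $Y_1$ and $Y_l$ are transversals of $C$, and the other $Y_i$ lie in $C$.
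\item[\rm(b)] $L\not\le C$.
\end{itemize}
Moreover, $\Gamma$ is flat if $\Gamma/VE$ is not cyclic.
\end{lem}

\begin{proof}
(a) Join $VE$ to $L$ by a chain of subgroups with all indices equal to $p$, and insert transversals for the steps of this chain
in front of $Y_l$. In this way we can assume $L=VE$.
Let $F=(\zeta_p^{ij})$ be the Fourier matrix of order $p$, and let $\Delta_i$ be the diagonal matrix whose diagonal lists $Y_i$. Set
$$
M=F\Delta_2F\Delta_3\cdots F\Delta_{l-1}F.
$$
Then $MM^*=p^{l-1}I$. Each entry of $M$ is the sum of all products $y_2\cdots y_{l-1}$, $y_i\in Y_i$,
each multiplied by a $p$th root of unity. Write $Y_1=\{u_i\}$ and $Y_l=\{v_j\}$. Then
$$
D=\sum_{i,j}u_iK_0M_{ij}v_j
$$
represents each coset of $E$ in $S$ once. The idempotent $e_0$ commutes with the entries of $M$, and
$e_0v_jv_{j'}^{-1}e_0=0$ for $j\ne j'$. Hence
$$
DD^*=p^2\sum_{i,i'}u_ie_0(MM^*)_{ii'}u_{i'}^{-1}=p^{l+1}\sum_iu_ie_0u_i^{-1}=p^{l+1}=|S|/q.
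$$

(b) Choose $y\in L\setminus C$, and put $Y_0=\{1,y,\ldots,y^{p-1}\}$ and $L_0=L\cap C$.
Multiplying elements of the $Y_i$ by powers of $y$ does not change $S$. So we can assume that $Y_1,\ldots,Y_{l-1}$ lie in $C$
and that $Y_l$ is a transversal of $C$. As $y$ is central modulo $L_0$, we have $S=Y_0Y_1\cdots Y_lL_0$, and (a) applies.

Finally, suppose that $\Gamma/VE$ is not cyclic. Then there is a normal subgroup $L$ with $VE\le L<C$ such that $\Gamma/L$ is a plane.
Choose $t_1,t_2\notin C$ which generate $\Gamma/L$, and apply (a) with $Y_i=\{1,t_i,\ldots,t_i^{p-1}\}$, $i=1,2$.
\end{proof}

We first treat extensions of small exponent.

\begin{thm}\label{small}
Let $\Gamma$ be an extension of order $qp^n$, and put $s=\lfloor n/2\rfloor$. Suppose that $b\ge2$ if $n$ is odd, and that
$\Gamma$ is abelian if $p=n=2$. If $\exp(\Gamma)\le qp^s$, then $\Gamma$ is flat.
\end{thm}

\begin{proof}
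We use induction on $n$. The case $n=0$ is trivial. If $n=1$, then $\Gamma=E\times\gen z$ with $z$ of order $p$.
We take $D=\sum_{j=0}^{p-1}\zeta_p^{j^2}z^j$ if $p$ is odd and $D=1+\zeta_4z$ if $p=2$.

Let $n\ge2$. Then $\Gamma$ is not cyclic. It is not exceptional either, as $q>2$.

\medskip\noindent
{\bf Case 1} The center of $\Gamma$ is cyclic.
By Result \ref{roq}, there is a normal plane $V\ge E_1$, and $V$ is not central.

Suppose that $n\ge3$. By Lemma \ref{golay}, it suffices to show that $\Gamma/VE$ is not cyclic.
If $\Gamma=\gen tVE$, then $t^p$ is central and not in $E$. As the center is cyclic, this implies $E\le\gen t$.
So $t$ has order at least $qp^{n-1}>qp^s$, a contradiction.

Suppose that $n=2$. As $\Gamma$ is nonabelian, $p$ is odd. Choose $t\notin VE$, and number the $K_j$ such that
$te_jt^{-1}=e_{j+1}$, with indices modulo $p$. Then $D=\sum_{j=0}^{p-1}t^jK_j$ satisfies $DD^*=p^2\sum_je_{2j}=p^2$.

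\medskip\noindent
{\bf Case 2} The center of $\Gamma$ is not cyclic, and $(p,n)\ne(2,4)$.
We claim that there are a central plane $V\ge E_1$ and a subgroup $H\ge VE$ of index $p$ with $\exp(H)\le qp^{s-1}$.
This is clear if $\exp(\Gamma)\le qp^{s-1}$. Otherwise, Lemma \ref{series} applies with $a=b+s$ and $r=n-s$, as $b>n-2s$.
We take for $V=N_1$ a central plane containing $X_1$ and $E_1$, and obtain $H\ge V$ from Lemma \ref{cut}.
If $E$ were not contained in $H$, then $\Gamma=HE$ would have exponent at most $qp^{s-1}$. This proves the claim.

The extensions $H/K_j$ have order $qp^{n-2}$ and are flat by induction. Lemma \ref{split}, applied to the $p$ cosets of $H$, shows that $\Gamma$ is flat.

\medskip\noindent
{\bf Case 3} The center of $\Gamma$ is not cyclic, and $(p,n)=(2,4)$.
Let $V\ge E_1$ be a central plane. Then $Q=\Gamma/VE$ has order $8$. To argue as in Case 2, we need a subgroup $H\ge VE$
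of index $2$ such that $H/K_0$ and $H/K_1$ are abelian of exponent at most $2q$.
The bound on the exponent is automatic if $H/VE$ is a plane.

If $Q$ is elementary abelian, the commutator maps of $\Gamma/K_0$ and $\Gamma/K_1$ induce two alternating forms on $Q$.
Each has a nonzero vector in its radical. We let $H/VE$ be a plane containing both vectors.

If $Q\cong\Z_4\times\Z_2$, choose $t,y\in\Gamma$ whose images generate the two factors, and let $H=\gen{t^2,y}VE$.
As $[t^2,y]=[t,y]^2=[t,y^2]=1$, the group $H$ is abelian.

If $Q$ is cyclic and generated by $tVE$, let $H=\gen{t^2}VE$. This group is abelian, and $(t^2)^{2q}=1$.

If $Q$ is nonabelian, let $H$ be the abelian group $\gen tVE$, where $tVE$ has order $4$. There are $w\in\Gamma$ and $v\in VE$ with
$t^w=t^{-1}v$. As $t^4$ is central, we get $t^8=v^4$ and thus $t^{2q}=v^q=1$.
\end{proof}

For larger exponents, cosets of subgroups no longer suffice as supports. The next lemma provides a substitute.
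For $T\subset\Z$, write $x^T=\{x^t:t\in T\}$.

\begin{lem}\label{side}
Let $\Gamma$ be an extension of order $p^{a+r}$ and exponent $p^a$, and let $x$ be an element of order $p^a$ with $E_1\le\gen x$.
Suppose that $\Gamma$ has no cyclic quotient of order $p^a$ and that $\exp(\Gamma')<p^{a-1}$. Let $j$ be an integer with
$$
r+\max\{1,b-1\}\le j\le a-2.
$$
Let $B$ be a complete residue system modulo $p$, and let $I$ be a set of $p^m$ consecutive integers, $m\ge1$.
If the $p^{m+1}$ sums in $T=B+I$ are distinct modulo $p^{a-j}$, then $x^T\Omega_j(\Gamma)$ is flat.
\end{lem}

\begin{proof}
We use induction on $r$. As $\Gamma$ is not cyclic, we have $r\ge1$.
Apply Lemma \ref{series}. By Lemma \ref{omega}(b) and the bound on $\exp(\Gamma')$, we are in case (A).
So $L=\Omega_j(\Gamma)$ is a normal subgroup, and $\Gamma/L$ is cyclic of order $p^{a-j}$ and generated by $xL$.
The plane $V=N_1$ contains $E_1$. As $j\ge b$, we have $VE\le L$.

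Suppose that $V$ is not central. After a translation, we have $I=\{0,\ldots,p^m-1\}$. Then $x^T=Y_1\cdots Y_{m+1}$, where
$$
Y_i=\{x^{cp^{i-1}}:0\le c<p\}\quad(1\le i\le m),\qquad Y_{m+1}=x^B.
$$
If $L$ centralizes $V$, then $x$ does not, and Lemma \ref{golay}(a) applies. Otherwise Lemma \ref{golay}(b) applies.

Now suppose that $V$ is central. In each quotient $\Gamma/K_i$, the element $x$ still has order $p^a$. These quotients are not cyclic, so
$r\ge2$ and $j-1\ge b$. Hence $L_1=\Omega_{j-1}(\Gamma)$ contains $VE$. It has index $p$ in $L$ by Lemma \ref{omega}(a).
Thus $x^TL$ is the disjoint union of $p$ translates of $x^TL_1$.
The hypotheses of the lemma hold for $\Gamma/K_i$, with $r-1$ and $j-1$ in place of $r$ and $j$.
The image of $L_1$ is contained in $\Omega_{j-1}(\Gamma/K_i)$, and the two groups coincide, as both have order $p^{j+r-2}$.
By induction, the image of $x^TL_1$ is flat in every $\Gamma/K_i$. Now use Lemma \ref{split}.
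\end{proof}

\begin{thm}\label{suff}
Let $G$ be a group of order $p^n$, and put $s=\lfloor n/2\rfloor$. Let $q=p^b>2$, with $b\ge2$ if $n$ is odd.
If $\exp(G/G')\le qp^s$, then a $\BH(G,q)$ matrix exists.
\end{thm}

\begin{proof}
We show by induction on $n$ that $\Gamma=G\times E$ is flat. If $\exp(G)\le qp^s$, this follows from Theorem \ref{small},
since groups of order $4$ are abelian. So let
$$
\exp(G)=p^a,\qquad a=b+s+d,\qquad d\ge1.
$$
Put $r=n-a$ and $\delta=n-2s$. As $b>\delta$, we have
\begin{equation}\label{gap}
a-r=2d+2b-\delta\ge2d+2.
\end{equation}
Apply Lemma \ref{series} to $G$, and let $x$, $X$, and $N$ be as in that lemma.

\medskip\noindent
{\bf Case (B)} Here $p=2$ and $b\ge2$. Choose $w\notin XN$, and put $H=\gen{x^2,w}N$, $\gamma=x^{2^{a-2}}$, and $z=\gamma^2$.
Then $|G:H|=2$. By Result \ref{luc} and (\ref{gap}), $\gen\gamma$ is normal in $G$. By Lemma \ref{omega}(b), $w$ inverts $\gamma$.
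We apply Lemma \ref{split} to the central plane $\gen zE_1$ and the two cosets of $H\times E$. With $\varepsilon$ the involution in $E$,
we have to show that
$$
(H/\gen z)\times E\qquad\text{and}\qquad(H\times E)/\gen{z\varepsilon}
$$
are flat.

By Lemma \ref{omega}(b), we have $|H'|\ge2^{a-2}$. So $|H:H'|\le2^{r+1}$, and $r+1=s+\delta-b-d+1\le s-1$.
Hence the first extension is flat by induction.

In the second extension, $\gamma\zeta_4$ is an involution, and $w$ conjugates it to $\gamma\zeta_4\varepsilon$. So
$V=\gen{\gamma\zeta_4,\varepsilon}$ is a noncentral normal plane. The quotient by $VE$ is $H/\gen\gamma$, which maps onto the plane
$H/\gen{x^4}N$. Hence this extension is flat by Lemma \ref{golay}.

\medskip\noindent
{\bf Case (A)} Here $G/N$ is cyclic of order $p^{a-r}$, so $a-r\le b+s$ by assumption. With (\ref{gap}), this gives
\begin{equation}\label{room}
s\ge2d+b-\delta\ge d+2,\qquad r=s+\delta-b-d\ge1.
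\end{equation}
Put $L=\gen{x^{p^{d+2}}}N$. Then $G/L$ is cyclic of order $p^{d+2}$. For $0\le i\le d+1$, let $Z_i$ be the subgroup of order $p^i$ of $X$.
By Lemma \ref{omega}(a), $Z_i$ is the set of all $p^{a-i}$th powers in $G$ and thus is normal. By (\ref{gap}) and (\ref{room}), it lies in $L$.
For $1\le i\le d+1$, the plane $Z_iE_1/Z_{i-1}$ is central in $\Gamma/Z_{i-1}$. The $p$ quotients that belong to it in Lemma \ref{split} are
$\Gamma_{i,0}=\Gamma/Z_i$ and $p-1$ further extensions $\Gamma_{i,1},\ldots,\Gamma_{i,p-1}$.

\medskip

We now distribute the cosets of $L$. Cut $\{0,\ldots,p^{d+1}-p-1\}$ into intervals $I_{i,c}$ of length $p^{d+1-i}$, where
$1\le i\le d$ and $1\le c\le p-1$. This is possible, as these lengths add up to $p^{d+1}-p$. Set
$$
B=\{u(p^{d+1}-p+1):0\le u<p\},\qquad T_{i,c}=B+I_{i,c}.
$$
Then $B$ is a complete residue system modulo $p$. The $T_{i,c}$ are disjoint subsets of $\{0,\ldots,p^{d+2}-1\}$, and
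$|T_{i,c}|=p^{d+2-i}$. Let $R$ be the complement of their union. It has $p^2$ elements. Each $T_{i,c}$ is evenly distributed modulo $p$, so
$R_c=\{t\in R:t\equiv c\ (\bmod\ p)\}$ has $p$ elements for $c=0,\ldots,p-1$.
The union of $R$ and all $T_{i',c}$ with $i'>i$ has $p^{d+2-i}$ elements, the same number as $T_{i,c}$.
Hence we can apply Lemma \ref{split} to $\Gamma/Z_0,\ldots,\Gamma/Z_d$ in turn. This reduces the theorem to two claims.
\begin{itemize}
\item[(I)] For $1\le i\le d$ and $1\le c\le p-1$, the image of $x^{T_{i,c}}LE$ in $\Gamma_{i,c}$ is flat.
\item[(II)] For $0\le c\le p-1$, the image of $x^{R_c}LE$ in $\Gamma_{d+1,c}$ is flat.
\end{itemize}

\noindent
{\it Proof of} (I). We check the hypotheses of Lemma \ref{side} for $\Gamma_{i,c}$, with
$$
a^*=a-i+1,\qquad r^*=r+b-1,\qquad j=a^*-d-2
$$
in place of $a$, $r$, and $j$. The extension has order $p^{a^*+r^*}$. In it, $x$ has order $p^{a^*}$, and $\gen x$ contains $E_1$.
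The exponent is $p^{a^*}$ by Lemma \ref{omega}(a).
As $a^*>b+s$, there is no cyclic quotient of order $p^{a^*}$, not even of $\Gamma$.
The commutator subgroup lies in the image of $N$, so its exponent is at most $p^r<p^{a^*-1}$.
By (\ref{gap}),
$$
j-r^*=a-r-i-d-b\ge b-\delta\ge\max\{1,b-1\}.
$$
In particular, $j\ge r+b$. So (\ref{pow}) shows that the image of $LE$ lies in $\Omega_j(\Gamma_{i,c})$. By Lemma \ref{omega}(a), the two groups are equal,
as both have index $p^{d+2}$. Thus (I) follows from Lemma \ref{side}.

\medskip\noindent
{\it Proof of} (II). Let $\Lambda$ be the image of $LE$ in $\Gamma_{d+1,c}$. After a translation, the set in question is $Y\Lambda$,
where $Y\subset\gen{x^p}$ consists of $p$ elements in distinct cosets of $\Lambda$.
By (\ref{gap}) and (\ref{room}), the number $a-2d-2=b+s-d-2$ is at least $r$ and at least $b$. Hence (\ref{pow}) gives
$$
\exp(\Lambda)\le qp^{s-d-2},\qquad\text{while}\qquad|\Lambda|=qp^{n-2d-3}.
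$$
So $\Lambda$ is not cyclic. It is not exceptional, as $E$ is central. By Result \ref{roq}, $\Lambda$ contains a plane $V\ge E_1$ that is
normal in $\Gamma_{d+1,c}$. If $\Lambda$ does not centralize $V$, then $Y\Lambda$ is flat by Lemma \ref{golay}(b).

Otherwise $V$ is central in $\gen{x^p}\Lambda$. By Lemma \ref{split}, applied in this subgroup to the $p$ cosets in $Y\Lambda$,
it suffices to show that the extensions $\Lambda/K_i$ are flat. They have order $qp^{n-2d-4}$ and exponent at most $qp^{s-d-2}$.
So Theorem \ref{small} applies, provided that $\Lambda$ is abelian in the case $p=2$, $n-2d-4=2$.
In that case $s=d+3$, $\delta=0$, and $b\ge2$, so (\ref{room}) forces $d=1$, $b=2$, and $r=1$.
Then $N$ is a plane, and $L=\gen{x^8}N$ is indeed abelian.
\end{proof}

\begin{remark}\rm
The exponent of $G$ may be far beyond the abelian bound. Let $p$ be odd and let
$$
G=\gen{x,y:\ x^{p^{3t}}=y^{p^t}=1,\ y^{-1}xy=x^{1+p^{2t}}},\qquad t\ge1.
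$$
Then $|G|=p^{4t}$ and $\exp(G/G')=p^{2t}$, so a $\BH(G,p)$ matrix exists. By Theorem \ref{nec} below, an abelian group of the
same order and exponent admits a $\BH(G,p^b)$ matrix only if $b\ge t$.
\end{remark}

\begin{cor}\label{solv}
Let $G$ be a finite solvable group, and let $h$ be a positive integer.
Suppose that, for every prime $p$ dividing $|G|$, conditions $(\ref{range})$ and $(\ref{bound})$ hold for a Sylow $p$-subgroup of $G$.
Then a $\BH(G,h)$ matrix exists. In particular, this is the case if
$$
\nu_p(h)\ge\max\{2,\lceil\nu_p(\exp(G))/2\rceil\}\quad\text{for all primes $p$ dividing $|G|$.}
$$
\end{cor}

\begin{proof}
By a theorem of P.\ Hall \cite[Ch.\ VI, \S2]{hup}, we have $G=P_1\cdots P_m$ for suitable Sylow subgroups $P_i$, one for each prime divisor of $|G|$.
Theorem \ref{suff} provides $D_i\in\C[P_i]$ with $D_iD_i^*=|P_i|$ whose coefficients are $h$th roots of unity.
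Each element of $G$ is a product $g_1\cdots g_m$, $g_i\in P_i$, in exactly one way. So the coefficients of
$D=D_1\cdots D_m$ are $h$th roots of unity, and $D$ satisfies (\ref{ring}); this is the product construction of \cite{dil}.
For the last statement, note that $|P_i|=p^n$ and $\exp(P_i/P_i')=p^c$ imply $c-\lfloor n/2\rfloor\le\lceil c/2\rceil$ and $c\le\nu_p(\exp(G))$.
\end{proof}

\section{Necessary Conditions}
We need the following consequence of a field descent theorem of Schmidt. The full statement is also reproduced in \cite{ds}.

\begin{re}[{\cite[Thm.\ 2.2.2]{sch}}]\label{descent}
Let $p$ be a prime, let $c\ge1$, and let $m$ be coprime to $p$. Suppose that $\alpha\in\Z[\zeta_{p^cm}]$ and that $|\alpha|^2$ is a power of $p$.
Then there is an integer $j$ such that $\zeta_{p^c}^{-j}\alpha$ lies in $\Z[\zeta_{pm}]$ if $p$ is odd, and in $\Z[\zeta_{4m}]$ if $p=2$.
\end{re}

The argument below is the one used for cyclic groups in \cite{ds}, applied to a cyclic quotient.

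\begin{thm}\label{nec}
Let $G$ be a group of order $p^n$, and let $h$ be divisible by $p$, and by $4$ if $p=2$.
If a $\BH(G,h)$ matrix exists, then $(\ref{bound})$ holds.
\end{thm}

\begin{proof}
Write $b=\nu_p(h)$ and $\exp(G/G')=p^c$. We can assume $c>b$. Let $D=\sum_ga_gg$ satisfy (\ref{ring}), and let $\chi$ be a linear character of $G$ of order $p^c$.
Then $|\chi(D)|^2=p^n$. By Result \ref{descent}, we can multiply $D$ by a group element so that $\chi(D)\in\Z[\zeta_h]$.

Let $U$ be the subgroup of all $g\in G$ with $\chi(g)^{p^b}=1$. It has index $p^{c-b}$. The numbers $\zeta_{p^c}^i$, $0\le i<p^{c-b}$,
are linearly independent over $\Q(\zeta_h)$. The contributions of the cosets of $U$ to $\chi(D)$ are multiples of these numbers by elements of $\Q(\zeta_h)$, one for each coset.
So only $U$ itself contributes, and
$$
p^{n/2}=\Bigl|\sum_{g\in U}a_g\chi(g)\Bigr|\le|U|=p^{n-c+b}.
$$
Thus $c\le b+n/2$, and $c$ is an integer.
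\end{proof}

Theorems \ref{suff} and \ref{nec} together give our main result.

\begin{thm}\label{main}
Let $G$ be a group of prime power order $p^n$, and let $h$ be a positive integer.
Suppose that $p^2$ divides $h$, or that $p$ is odd, $p$ divides $h$, and $n$ is even.
Then a $\BH(G,h)$ matrix exists if and only if
$$
\exp(G/G')\le p^{\,\nu_p(h)+\lfloor n/2\rfloor}.
$$
\end{thm}

A $(p^n,p,p^n,p^{n-1})$ \textbf{relative difference set} in a group $\Gamma$ of order $p^{n+1}$, relative to a central subgroup $E$ of order $p$,
is a transversal of $E$ whose quotients $gk^{-1}$ cover each element of $\Gamma\setminus E$ exactly $p^{n-1}$ times.
A sum of $p$th roots of unity vanishes only if all of them occur equally often. So such a set exists if and only if $\Gamma$ is flat for $q=p$.
Theorems \ref{small} and \ref{main} therefore give the following.

\begin{cor}\label{rds}
Let $p$ be an odd prime and $s\ge1$.
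\begin{itemize}
\item[\rm(a)] Every group of order $p^{2s+1}$ and exponent at most $p^{s+1}$ contains a $(p^{2s},p,p^{2s},p^{2s-1})$ relative difference set
relative to each of its central subgroups of order $p$.
\item[\rm(b)] If $|G|=p^{2s}$, then $G\times\Z_p$ contains such a set relative to $\Z_p$ if and only if $\exp(G/G')\le p^{s+1}$.
\end{itemize}
\end{cor}

\begin{remark}\label{left}\rm
Theorem \ref{main} determines the least $b$ for which a $p$-group $G$ admits a $\BH(G,p^b)$ matrix, except that it may not
distinguish between $b=1$ and $b=2$ if $p=2$ or $n$ is odd. For $h=2$, condition (\ref{bound}) is not sufficient, since $n$ must be even and
large dihedral quotients are a further obstruction \cite{dil}. For odd $p$, odd $n$, and $\nu_p(h)=1$, condition (\ref{bound}) is still necessary,
but we do not prove a converse. Our construction also says nothing about values of $h$ coprime to $p$.
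\end{remark}

\end{document}
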